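\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{\sc Theorem}
\newtheorem{lema}{\sc Lemma}[section]
\newtheorem{obs}[lema]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PH}{\mathcal{PH}_1}

\begin{document}

\title[SHORT PROOFS OF CENTER INTEGRABILITY]
{SHORT PROOFS OF TWO INTEGRABILITY THEOREMS FOR ONE-DIMENSIONAL CENTER BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz and R.~Ures showed that a partially
hyperbolic diffeomorphism of a closed $3$-manifold with neither periodic nor
wandering points has a uniquely integrable center bundle. We give a proof that
takes place in one chart and uses neither accessibility classes nor
transitivity.

We also give a direct proof of their theorem on invariant central curves
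through periodic points, with no restriction on the period.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed manifold $M$. It is
\emph{partially hyperbolic} if $TM$ is a sum $E^s\oplus E^c\oplus E^u$ of
nonzero $Df$-invariant bundles and, for some Riemannian metric, unit vectors
$v^\sigma\in E^\sigma(x)$ always satisfy
$$\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|.$$
We write $\PH(M)$ for the set of these diffeomorphisms with $\dim E^c=1$. A
\emph{central curve} is a $C^1$ immersed curve everywhere tangent to $E^c$. The
bundle $E^c$ is \emph{uniquely integrable} if any two central curves through a
point agree near that point. The maximal central curves then form a foliation.

Since $E^c$ is continuous, central curves always exist. They need not be
unique, and there may be no center foliation at all \cite{hhu16}. The two
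theorems below, which relate this problem to periodic points, come from
\cite{hhu07}. The second is stated there for sufficiently large periods.

\begin{teor}\label{nopp}
Suppose that $\dim M=3$ and that $f\in\PH(M)$ satisfies $\Omega(f)=M$ and
$\Per(f)=\emptyset$. Then $E^c$ is uniquely integrable.
\end{teor}

\begin{teor}\label{pp}
Let $f\in\PH(M)$, with $M$ of any dimension. Every periodic point $p$, of any
period $N$, is an interior point of a central curve $L$ with $f^N(L)=L$.
\end{teor}

The proof of Theorem \ref{nopp} in \cite{hhu07} considers the funnel between
two branching central curves, and needs an orbit that returns to the funnel
farther along the center direction. To find it, the authors prove that $f$ is
transitive. This rests on the structure of accessibility classes and the
existence of periodic points in invariant $su$-laminations \cite{hhu08},
followed by a version of Brin's transitivity argument \cite{brin}. Feng and
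Ures \cite{fu} have since proved unique integrability for all non-accessible
$f\in\PH(M)$ without periodic points, also by studying accessibility classes.

We keep from \cite{hhu07} the funnel, and the idea that branching forces
central arcs to grow. The difference lies in how the return is found. Brouwer's
theorem gives two points of the funnel that lie on one orbit, one directly
above the other. After moving them slightly we may assume that the orbit is
recurrent. It then travels from the lower point to near the upper one
infinitely often, no matter which of them it visited first. The same
application of Brouwer's theorem supplies the periodic point that ends the
proof. It is an elementary relative of the known lemmas that close or shadow
orbits up to a center displacement \cite{kt,hzz,gs}, none of which we need.

\section{Preliminaries}

We use two standard facts. First, $E^s$ and $E^u$ are tangent to invariant
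foliations $W^s$ and $W^u$, whose local leaves are $C^1$ and vary continuously
\cite{hps}. Second, if $\alpha$ is a short central arc and $\sigma=s,u$, then
$$W^\sigma_{loc}(\alpha)=\bigcup_{z\in\alpha}W^\sigma_{loc}(z)$$
is an embedded $C^1$ manifold tangent to $E^c\oplus E^\sigma$ at each point
(\cite[Proposition 3.4]{bbi}; see \cite[\S2.1]{gs} for the pointwise
definition used here).

Given $x\in M$, take coordinates $z=(z^s,z^c,z^u)$ with origin $x$ and
coordinate subspaces $E^s(x)$, $E^c(x)$, $E^u(x)$. We call $z^c$ the
\emph{height} of $z$, and $z^h=(z^s,0,z^u)$ its \emph{horizontal part}. Put
$|z|=\max_\sigma|z^\sigma|$ and $B_r=\{|z|\le r\}$. After dilating the
coordinates, we may assume that at all points of $B_{100}$
\begin{equation}\label{slope}
|v-v^\sigma|\le |v^\sigma|/100\qquad\text{for } v\in E^\sigma,\ \sigma=s,c,u .
\end{equation}
Thus central arcs in $B_{100}$ are graphs over the vertical axis, with slope at
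most $1/100$. By Peano's theorem they can be prolonged up to the boundary.

For $z\in B_{50}$ and $|a|,|b|\le 50$, let $S(z,a)$ be the point of the local
stable leaf of $z$ with $s$-coordinate $z^s+a$. Let $U(z,b)$ be the point of
its local unstable leaf with $u$-coordinate $z^u+b$. These maps are continuous,
and by \eqref{slope}
\begin{equation}\label{leaves}
|S(z,a)-z-a|\le |a|/100,\qquad |U(z,b)-z-b|\le |b|/100 .
\end{equation}
By uniform contraction along the strong leaves, there is $m_0\ge1$ such that,
whenever $m\ge m_0$ and $z,f^mz\in B_{50}$,
\begin{equation}\label{contr}
\begin{aligned}
|f^mS(z,a)-f^mz|&\le |a|/100,\\
|f^{-m}U(f^mz,b)-z|&\le |b|/100 .
\end{aligned}
\end{equation}

\section{Diffeomorphisms without periodic points}

Fix a chart as above. For $m\ge m_0$ put $R_m=B_{10}\cap f^{-m}(B_{10})$, and
write $\Delta(y)=f^my-y$ for the displacement. We say that $y\in R_m$
\emph{rises} at time $m$ if $\Delta^c(y)>|\Delta^h(y)|$, and that it
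\emph{falls} at time $m$ if $\Delta^c(y)<-|\Delta^h(y)|$.

\begin{lema}\label{closing}
Let $m\ge m_0$.
\begin{enumerate}
\item[(a)] For each $y\in R_m$ there is a point $q$ with $\Delta^h(q)=0$ and
$|q-y|,\ |f^mq-f^my|\le 4|\Delta(y)|$.
\item[(b)] If a path in $R_m$ joins a falling point to a rising point, then
$f^m$ has a fixed point.
\end{enumerate}
\end{lema}

\begin{proof}
Let $(y_t)_{t\in[0,1]}$ be a path in $R_m$, and let $D$ be the set of
horizontal vectors $v$ with $|v|\le40$. For $(t,v)\in[0,1]\times D$ define
$$q=q(t,v)=S\bigl(f^{-m}U(f^my_t,v^u),\,-v^s\bigr).$$
By \eqref{leaves} and \eqref{contr}, the point $q$ is within $|v|/50$ of
$y_t-v^s$, and $f^mq$ is within $|v|/50$ of $f^my_t+v^u$. Hence
\begin{equation}\label{key}
|\Delta(q)-\Delta(y_t)-v|\le |v|/25 .
\end{equation}
Let $\kappa:\R\to[0,1]$ be the nearest point projection. Since
$|\Delta(y_t)|\le20$, the continuous map
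$$(t,v)\longmapsto\bigl(\kappa(t-\Delta^c(q)),\ v-\Delta^h(q)\bigr)$$
sends $[0,1]\times D$ into itself. By Brouwer's theorem it has a fixed point
$(t,v)$. There $\Delta^h(q)=0$, so \eqref{key} gives $|v|\le2|\Delta^h(y_t)|$.
For the constant path $y_t=y$, this proves (a).

For (b), suppose that $y_0$ falls and $y_1$ rises. By \eqref{key}, at the fixed
point we have $|\Delta^c(q)-\Delta^c(y_t)|\le|\Delta^h(y_t)|$. Therefore
$\Delta^c(q)<0$ if $t=0$, and $\Delta^c(q)>0$ if $t=1$. The equation
$t=\kappa(t-\Delta^c(q))$ then excludes $t=0$ and $t=1$, and forces
$\Delta^c(q)=0$. So $f^mq=q$.
\end{proof}

The next lemma takes the place of transitivity.

\begin{lema}\label{rise}
Suppose that $\Omega(f)=M$ and $\Per(f)=\emptyset$. Every nonempty open set
$O\subset B_1$ contains a point $y$ such that, for infinitely many $m\ge m_0$,
we have $f^my\in O$ and $y$ rises at time $m$.
\end{lema}

\begin{proof}
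Since $\Omega(f)=M$, the recurrent points, those with $z\in\omega(z)$, are
dense by Baire's theorem. Apply Lemma \ref{closing}(a) to a very close return
of a recurrent point of $O$. We get $q$ and $n\ge m_0$ such that $q$ and $f^nq$
lie in $O$ and differ by a vertical vector. This vector is nonzero because $q$
is not periodic. In particular, $q$ rises or falls at time $n$.

The conditions that $q,f^nq\in O$ and that $q$ rises or falls are open, so we
may replace $q$ by a nearby recurrent point. Of the two points $q$ and $f^nq$,
call the lower one $y$ and the upper one $w$. Then $(w-y)^c>|(w-y)^h|$. The
invariant set $\omega(y)=\omega(q)$ contains $q$, hence also $w$. So $f^my$ is
as close to $w$ as we like for arbitrarily large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nopp}]
Suppose that central curves $\alpha$ and $\beta$ have different germs at $x$.
The surfaces $W^u_{loc}(\alpha)$ and $W^s_{loc}(\beta)$ meet transversally
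along a central curve through $x$, whose germ differs from that of $\alpha$ or
from that of $\beta$. So one of the two surfaces contains two different central
germs at $x$. Replacing $f$ by $f^{-1}$ if necessary and renaming the curves,
we may assume that $\beta\subset\Sigma=W^u_{loc}(\alpha)$. Take the chart at
$x$, with the vertical axis oriented so that $\alpha$ and $\beta$ differ at
arbitrarily small positive heights.

\medskip
\noindent\emph{Step 1: the funnel.}
Near $x$, the surface $\Sigma$ is a graph over the $(z^c,z^u)$-plane. For small
$\varepsilon>0$, let $G$ be the set of points of $\Sigma$ with height in
$(0,\varepsilon)$ that lie strictly between the points of $\alpha$ and $\beta$
of the same height. It is nonempty and open in $\Sigma$. Each of its points is
joined to $x$ by a central arc in $\Sigma$: descend along any central curve of
$\Sigma$ until it meets $\alpha$ or $\beta$, and then follow that curve.

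Let $O$ be the union of the open stable arcs of length $\varepsilon$ centered
at points of $G$. It is open, since $W^s$ is transverse to $\Sigma$. For small
$\varepsilon$, all these central and stable arcs lie in $B_1$.

Let $y\in O$ be given by Lemma \ref{rise}. Let $y_*\in G$ be the center of its
stable arc, and let $\gamma\subset\Sigma$ be a central arc from $x$ to $y_*$.
From now on, $m$ is any of the times given by Lemma \ref{rise} that is so large
that $f^m$ maps the stable arc from $y$ to $y_*$ into $B_2$.

\medskip
\noindent\emph{Step 2: $f^m(\gamma)\subset B_{10}$.}
Prolong $\gamma$ upward, as a central curve, to the top of $B_{10}$. Move a
point $z$ along this curve, starting from $y_*$, in the direction that makes
$f^mz$ descend. Stop as soon as $z=x$ or one of $z$, $f^mz$ reaches
$\partial B_{10}$. The final point $z$ is joined in $R_m$ to the rising point
$y$. By Lemma \ref{closing}(b), it does not fall.

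By \eqref{slope}, throughout the motion $|z^h|<2$ and $|(f^mz)^h|<3$. Moreover
$z^c\ge0$ and $(f^mz)^c\le2$. So $\partial B_{10}$ can only be reached with
$z^c=10$ or $(f^mz)^c=-10$. In either case $\Delta^c(z)\le-8$ and
$|\Delta^h(z)|<5$, so that $z$ would fall. Hence $z$ runs through $\gamma$ down
to $x$, while its image stays in $B_{10}$.

\medskip
\noindent\emph{Step 3: the contradiction.}
For $z\in\gamma$, let $J(z)\subset\Sigma$ be the unstable arc joining $z$ to
$\alpha$. It depends continuously on $z$, and $J(x)=\{x\}$. The arc $J(y_*)$ is
nontrivial because $y_*\notin\alpha$. We claim that $f^mJ(z)\subset B_{11}$ for
all $z\in\gamma$.

This holds for $z=x$. By continuity, it is enough to prove it for $z$ under the
assumption that $f^mJ(z')\subset B_{20}$ for all $z'$ in the subarc of $\gamma$
from $x$ to $z$. The endpoints of these arcs sweep out subarcs of $f^m(\gamma)$
and $f^m(\alpha)$. So both endpoints of $f^mJ(z)$ are joined to
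$f^mx\in B_{10}$ by central arcs in $B_{20}$. By \eqref{slope}, their
horizontal parts are within $0.3$ of that of $f^mx$. By \eqref{slope} again,
the unstable arc between them has diameter at most $0.6$. It contains
$f^mz\in B_{10}$, which proves the claim.

Unstable arcs contained in $B_{11}$ have uniformly bounded length. But the
length of $f^mJ(y_*)$ tends to infinity with $m$, a contradiction.
\end{proof}

\begin{obs}
Lemmas \ref{closing} and \ref{rise} hold in every dimension. The hypothesis
$\dim M=3$ is what makes the funnel open.
\end{obs}

\section{Invariant central curves at periodic points}

This section is independent of the previous one. As in \cite{hhu07}, we find a
point that is joined to its image by a central arc, and then iterate the arc.
We obtain the arc from a boundary value problem. This avoids center-stable
manifolds, approximating line fields and the lower bound on the period. (For an
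earlier use of Schauder's theorem in center shadowing, see \cite{kt}.)

\begin{proof}[Proof of Theorem \ref{pp}]
Let $g=f^N$ if $Df^N$ preserves the orientation of $E^c(p)$, and $g=f^{2N}$
otherwise. Take the chart at $p$, with either orientation of the vertical axis,
and write its points as $(z^h,z^c)$. It suffices to find a central arc $I$
going upward from $p$ with $g(I)\subset I$ or $g^{-1}(I)\subset I$. Indeed, the
nested union $L^+=\bigcup_{n\in\Z}g^n(I)$ is then a $g$-invariant central curve
starting at $p$. We complete it to $L$ by the same construction on the lower
side if $g=f^N$, and by $f^N(L^+)$ if $g=f^{2N}$.

In the chart,
$$g(z)=(Az^h,\mu z^c)+o(|z|),$$
where $\mu>0$ and $A-\mathrm{Id}$ is invertible. Central curves are the graphs
of solutions of $\varphi'(t)=F(\varphi(t),t)$, with $F$ continuous and
$F(0)=0$.

\medskip
\noindent\emph{Case 1: fixed points of $g$ of positive height accumulate at
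$p$.} Then $\mu=1$. The center manifold theorem \cite[\S5A]{hps} gives a
locally $g$-invariant $C^1$ curve, tangent to $E^c(p)$ at $p$, that contains
all fixed points near $p$. Let $I$ be its subarc from $p$ to a very close fixed
point of positive height. Then $g(I)=I$, so the tangent vectors of $I$ stay
close to $E^c$ under all iterates. By domination, forward iteration shows that
they have no unstable component, and backward iteration that they have no
stable one. So $I$ is central.

\medskip
\noindent\emph{Case 2: there are no fixed points of positive height near $p$.}
Fix a small $\tau>0$. Let $X$ be the compact convex set of $1$-Lipschitz maps
$\varphi$ from $[0,(\mu+1)\tau]$ to the horizontal subspace with
$|\varphi(\tau)|\le\tau$. For $\varphi\in X$ put
$$q=(\varphi(\tau),\tau),\qquad \tau'=g(q)^c,\qquad e=g(q)^h-Aq^h .$$
Uniformly on $X$, we have $\tau'=\mu\tau+o(\tau)$ and $e=o(\tau)$. Define
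$$(T\varphi)(t)=(A-\mathrm{Id})^{-1}\Bigl(\int_\tau^{\tau'}F(\varphi(r),r)\,dr-e\Bigr)
+\int_\tau^tF(\varphi(r),r)\,dr .$$
The integrand is uniformly $o(1)$, so for small $\tau$ the continuous map $T$
sends $X$ into itself. By Schauder's theorem it has a fixed point $\varphi$.
The graph of $\varphi$ is central, and the equation at $t=\tau$ reads
$A\varphi(\tau)+e=\varphi(\tau')$. Thus $q$ and $g(q)$ are the endpoints of a
central arc $\eta$ of positive heights. The arc is nontrivial since $q$ is not
fixed. Exchanging $g$ with $g^{-1}$ and $q$ with $g(q)$ if necessary, we assume
that $g(q)$ is lower than $q$.

Consider any $z\ne p$ near $p$ that is joined to $g(z)$ by a central arc in the
chart, possibly a trivial one. The arc has slope $o(1)$ and height $O(|z|)$, so
$(A-\mathrm{Id})z^h=o(|z|)$. Hence $z^h=o(|z^c|)$, and therefore
\begin{equation}\label{sign}
z^c\neq0,\qquad g(z)^c=(\mu+o(1))\,z^c .
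\end{equation}
Near $p$, the map $g$ sends descending central arcs to descending central arcs.
By induction, $\eta,g(\eta),g^2(\eta),\dots$ fit together into a descending
central curve. Its heights remain positive by \eqref{sign}, so by \eqref{slope}
it stays within $O(\tau)$ of $p$. It therefore converges to a fixed point of
nonnegative height. This height is zero by the hypothesis of Case 2, and then
the fixed point is $p$ by \eqref{sign}. Adding $p$ to the curve gives a central
arc $I$, which is $C^1$ at $p$ because $F$ is continuous, and which satisfies
$g(I)\subset I$.
\end{proof}

\section{The application to strong foliations}

In \cite{hhu07}, Theorem \ref{pp} is used in place of \cite[Lemma 5.2]{bdu} to
extend the main result of \cite{bdu} to all dimensions: on an open and dense
subset of the $C^1$ robustly transitive elements of $\PH(M)$, one of the two
strong foliations is minimal. That deduction applies unchanged, and we do not
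repeat it. See \cite{cp} for a recent improvement.

\end{document}
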